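\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ve}{V_{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Optimal time scales for soliton dynamics]
{Optimal time scales for solitons in slowly varying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Gross--Pitaevskii equation with potential $W(hx)$, $W\in C^3$,
Holmer and Zworski showed that an effective Hamiltonian describes a soliton
with error $h^{2-\delta}$ until time $c\delta\log(1/h)/h$. We remove the loss
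and determine how long the error remains $O(h^2)$. For $W\in C^k$, $k\geq3$,
and orbits avoiding equilibria, the answer is $h^{-\min(k-7/4,\,2)}$. For
arbitrary orbits it is the Ehrenfest time, with a sharp constant. We also prove
that on every orbit the soliton survives until time $ch^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V(x)=W(hx)$, with $W$ real and $0<h\ll1$, and consider
\begin{equation}\label{nls}
 i\partial_tu+\tfrac12\partial_x^2u-Vu+|u|^2u=0,\qquad
 u(x,0)=e^{iv_0x}\sech(x-a_0).
\end{equation}
Write $\eta=\sech x$ and $\tau=\tanh x$. For $g=(a,v,\gamma,\mu)\in\RR^3\times\RR_+$ put
\[
 (g\cdot f)(x)=e^{i\gamma}e^{iv(x-a)}\mu f(\mu(x-a)).
\]
These maps form a group, and the orbit $\mathcal M$ of $\eta$ is the manifold of
solitons. Restricting the Hamiltonian of \eqref{nls} to $\mathcal M$ gives the
effective equations of Holmer and Zworski \cite{HZ} for
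$g_*=(a_*,v_*,\gamma_*,1)$:
\begin{equation}\label{eff}
\begin{gathered}
 \dot a_*=v_*,\qquad \dot v_*=-\Ve'(a_*),\qquad
 \dot\gamma_*=\tfrac12+\tfrac12v_*^2-\Gamma(a_*),\\
 \Ve=\tfrac12\eta^2*V,\qquad \Gamma=(\eta^2-x\eta^2\tau)*V,\qquad
 g_*(0)=(a_0,v_0,a_0v_0,1).
\end{gathered}
\end{equation}
For real $k$, let $C^k$ be the space of functions with bounded continuous
derivatives up to order $\lfloor k\rfloor$, the last one uniformly H\"older of
order $k-\lfloor k\rfloor$.

\begin{thm}\label{t1}
Let $W\in C^k$, $k\geq3$, and $T\geq1$. For $0<h<h_0$ we have
\begin{equation}\label{main}
 \|u(t)-g_*(t)\cdot\eta\|_{H^1}\leq Ch^2
\end{equation}
on each of the following intervals:
\begin{enumerate}
\item[(i)] $0\leq t\leq(\lambda^{-1}\log(1/h)+T)/h$, where $\lambda>0$ and
$\lambda^2\geq\|W''\|_{L^\infty}$;
\item[(ii)] $0\leq t\leq Th^{-\min(k-7/4,\,2)}$, provided that on this interval
\begin{equation}\label{reg}
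 |v_*(t)|+|W'(ha_*(t))|\geq\nu>0 .
\end{equation}
\end{enumerate}
Here $C$ and $h_0$ depend only on $k$, $\|W\|_{C^k}$, $T$, a bound for $|v_0|$,
and $\lambda$ or $\nu$.
\end{thm}

Condition \eqref{reg} says that the classical orbit avoids equilibria. It holds
for all $t$ if, for instance, $W$ is periodic or compactly supported and
$v_0^2/2+W(ha_0)$ is a fixed regular value of $W$. Trapped orbits are allowed.
The time in (ii) is $Th^{-5/4}$ for $W\in C^3$ and $Th^{-2}$ for $W\in C^4$.

If the parameters are fitted to the solution, no condition on the orbit is
needed and one can go further.

\begin{thm}\label{t2}
Let $W\in C^k$, $3\leq k\leq15/4$, and $\varepsilon(t)=h^2+h^{k+1/4}t$. For
$0<h<h_0$ there is a $C^1$ path $g(t)$ such that
\begin{align}
 \|u(t)-g(t)\cdot\eta\|_{L^2}&\leq C\varepsilon(t), &&0\leq t\leq ch^{-3},\label{L2}\\
 \|u(t)-g(t)\cdot\eta\|_{H^1}&\leq C\varepsilon(t), &&0\leq t\leq Th^{-2}.\label{H1}
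\end{align}
The constants depend only on $k$, $\|W\|_{C^k}$, a bound for $|v_0|$ and, in
\eqref{H1}, on $T$.
\end{thm}

The intervals in Theorem \ref{t1} cannot be lengthened, and for $k<15/4$ the
growth rate in Theorem \ref{t2} is attained.

\begin{thm}\label{t3}
In the following statements $c,C>0$ are independent of $h$ and $T$.
\begin{enumerate}
\item[(a)] Let $3\leq k<15/4$, $a_0=0$, $v_0=1$. For every small $h$ there is
$W\in C_c^\infty$, with $\|W\|_{C^k}\leq C$, such that \eqref{reg} holds with
$\nu=c$ for $t\leq h^{-2}$, and
\[
 \dist_{L^2}(u(t),\mathcal M)\geq c\,h^{k+1/4}t,\qquad h^{7/4-k}\leq t\leq ch^{-2}.
\]
\item[(b)] There are $W\in C_c^\infty$ and $a_0,v_0$, with \eqref{reg} valid for
all $t$, such that for $T\geq1$ and $h<h_0(T)$,
\[
 \|u(t)-g_*(t)\cdot\eta\|_{L^2}\geq cTh^2\quad\text{at } t=Th^{-2}.
\]
\item[(c)] There are $W\in C_c^\infty$ with $\|W''\|_{L^\infty}=1$, and
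$a_0(h)$, $|v_0(h)|\leq C$, such that for $T\geq1$ and $h<h_0(T)$,
\[
 \|u(t)-g_*(t)\cdot\eta\|_{L^2}\geq ce^Th^2\quad\text{at } t=(\log(1/h)+T)/h.
\]
\end{enumerate}
\end{thm}

In particular, for $C^3$ potentials the bound $O(h^2)$ does not hold for all
time, however the parameters are chosen.

The closest earlier result is \cite[Theorem 1]{HZ}. For $W\in C^3$ and
$0<\delta<1/2$ it gives \eqref{main} with $Ch^{2-\delta}$ on the right, for
$t\leq\delta\log(1/h)/(Ch)$. It refined the work of Bronski--Jerrard \cite{BJ} and
Fr\"ohlich--Gustafson--Jonsson--Sigal \cite{FGJS}. Logarithmic times also appear
in the recent work of Holmer--Malik \cite{HM} on gray solitons. Potter's
computations \cite{Po} indicated that the power $h^2$ is optimal and that the
Ehrenfest time is a barrier near unstable equilibria.

Longer times have been reached in other regimes.
Jonsson--Fr\"ohlich--Gustafson--Sigal \cite{JFGS} obtain error $O(h)$ until time
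$h^{-3/2}$ when the classical energy is within $O(h)$ of the bottom of a
confining well. Bambusi--Maspero \cite{BM} reach every power of $1/\epsilon$ for
small potentials $\epsilon V(x)$ on $\RR^3$, assuming that there is no threshold
resonance. There are also global results for solitons near the bottom of a well
\cite{GS} or escaping from one \cite{NR}. None of these covers a general orbit
of \eqref{nls}.

The Lyapunov functional in \cite{HZ} controls the error $w$ with a derivative
of size $h\|w\|^2$, which produces a factor $e^{Cht}$. We instead remove the
soliton by a B\"acklund transformation and study the small function $q$ that
remains. Its mass is unchanged by the flow when $V$ is affine, so it moves only
through $V''$. After two corrections, its derivative is controlled by the
$L^\infty$ norm of the free part of $q$. On average that norm is smaller than
the $L^2$ norm by a factor $h^{1/4}$, by Strichartz estimates. This factor is
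exact for the lowest mode of a harmonic well, and Theorem \ref{t3}(a) comes from
driving that mode at resonance.

Several tools are borrowed. B\"acklund transformations were used for the
stability of solitons with $V=0$ by Mizumachi--Pelinovsky \cite{MP} and
Koch--Tataru \cite{KT2}. Formula \eqref{X24} is a version of the law of motion of
a Zakharov--Shabat eigenvalue found by Kaup \cite{Ka} and Karpman--Maslov
\cite{KM}. The group notation, and the idea of subtracting an approximate
solution of size $h^2$, come from \cite{HZ}. Our second correction is a normal
form in the sense of Shatah \cite{Sh}.

Section \ref{s2} constructs the B\"acklund coordinates and \S\ref{s3} derives
their evolution. The dispersive estimate is recalled in \S\ref{s4}, and Theorem
\ref{t2} is proved in \S\ref{s5}. The parameters are compared with \eqref{eff} in
\S\ref{s6}. Theorems \ref{t1} and \ref{t3} are proved in \S\S\ref{s7} and \ref{s8}.

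\section{The B\"acklund transformation and the manifold of solitons}\label{s2}

We write $\la f_1,f_2\ra=\Re\int f_1\bar f_2$ and $\|\cdot\|=\|\cdot\|_{L^2}$. We
also set
\[
 H=-\tfrac12\partial_x^2+V,\qquad \Lambda=\tfrac12(1-\partial_x^2),\qquad
 J=(1-\partial_x^2)^{-1},
\]
so that $J$ is convolution with $\frac12e^{-|x|}$.

\subsection{Removing the soliton}
Given $u\in L^2$ and $P\in H^1$, put
\[
 q=u-P,\qquad \Sigma=u+q,\qquad
 M(x)=\tfrac12\int\sgn(x-y)(|u|^2-|q|^2)(y)\,dy .
\]
We call $(u,q)$ a \emph{pair} with parameters $v\in\RR$ and $\mu>0$ if
\begin{equation}\label{pair}
 P'=ivP-M\Sigma,\qquad \mu=M(+\infty)=\tfrac12(\|u\|^2-\|q\|^2).
\end{equation}
Since $M'=\Re\bar P\Sigma$, we then have $|P|^2+M^2=\mu^2$. For example,
$(\eta,0)$ is a pair with parameters $0,1$. Applying $g=(a,v,\gamma,\mu)$ to a pair
with parameters $v_1,\mu_1$ gives a pair with parameters $v+\mu v_1$, $\mu\mu_1$.

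\begin{lem}\label{coord}
Let $d(u)=\inf_g\|g^{-1}\cdot u-\eta\|$. For some $d_0>0$ there are $C^1$ maps
$u\mapsto P\in H^1$ and $u\mapsto g$ (with $\gamma$ taken modulo $2\pi$), defined on
$\{u\in L^2:d(u)<d_0\}$, with the following properties. The pair $(u,q)$ has the
parameters $v,\mu$ of $g$, and the functions
\[
 w=g^{-1}\cdot u-\eta,\qquad p=g^{-1}\cdot P,\qquad f=g^{-1}\cdot q
\]
satisfy
\begin{equation}\label{orth}
 \la w,x\eta\ra=\la w,i(x\eta)'\ra=0,\qquad
 \|w\|+\|f\|+\|p-\eta\|_{H^1}\leq Cd(u).
\end{equation}
\end{lem}

\begin{proof}
First let $u$ be close to $\eta$, and allow $v$ to be complex. The map
$(u,P,v)\mapsto P'-ivP+M\Sigma$ is smooth from $L^2\times H^1\times\CC$ to $L^2$. At
$(\eta,\eta,0)$ its derivative in $(P,v)$ is
$(P_1,v_1)\mapsto P_1'-\tau P_1-iv_1\eta$. This is an isomorphism, because
$\partial_x-\tau=\eta^{-1}\partial_x\eta$ maps $H^1$ bijectively onto
$\{\phi\in L^2:\int\phi\eta=0\}$. The implicit function theorem gives $P$ and $v$,
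hence $\mu$. Pairing the equation with $P$ yields
$\Im v\,\|P\|^2=-\int MM'=0$, so $v$ is real.

The two orthogonality conditions are smooth in $(u,g)$, since $g$ can be moved
onto the test functions. At $u=\eta$ their Jacobian in $(a,\gamma)$ is $-I$. They
therefore determine $a$ and $\gamma$, and all the quantities in \eqref{orth} are
$O(\|u-\eta\|)$.

If $u$ and $g'\cdot u$ are both close to $\eta$, then $g'$ is close to the
identity. By local uniqueness the construction commutes with $g'$. It thus
extends to $\{d(u)<d_0\}$ by equivariance.
\end{proof}

\subsection{Expansions}
Let $\sigma=p+2f$, and define $m$ by $M(x)=\mu m(\mu(x-a))$. Then $w=p-\eta+f$ and
\begin{equation}\label{pm}
 p'=-m\sigma,\qquad m'=\Re\bar p\sigma=|\eta+w|^2-|f|^2,\qquad |p|^2+m^2=1 .
\end{equation}
Assume that $d(u)$ and $\delta=\|f\|_{L^\infty}$ are small, and put
\[
 F=Jf,\qquad f^\sharp=e^{-|\cdot|/4}*|f|+\delta e^{-|x|/4}.
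\]
Note that $|F|+|F'|\leq f^\sharp\leq C\delta$ and
$f^\sharp(y)\leq e^{|x-y|/4}f^\sharp(x)$.

The stereographic coordinate $\rho=p/(1-m)\in\CC\cup\{\infty\}$ solves
$\rho'=\rho+f+\bar f\rho^2$. This is the equation for $\phi_1/\phi_2$ when
\begin{equation}\label{ZS}
 \phi_1'=\tfrac12\phi_1+f\phi_2,\qquad \phi_2'=-\bar f\phi_1-\tfrac12\phi_2 .
\end{equation}
A contraction in $L^\infty$ gives small bounded solutions of
$\alpha'=\alpha+f+\bar f\alpha^2$ and $\beta'=-\beta-\bar f-f\beta^2$, with
\begin{equation}\label{ab}
 |\alpha|+|\beta|\leq Cf^\sharp,\qquad
 |\alpha+F+F'|+|\bar\beta+F-F'|\leq C\delta(f^\sharp)^2 .
\end{equation}
For real $\kappa,\theta$, let $\ell(x)=x+\kappa+i\theta+\int_0^x(f\beta+\bar f\alpha)$.
Then
\[
 \phi=\exp\Big(-\int_0^x(\tfrac12+\bar f\alpha)\Big)\,(e^\ell+\alpha,\;1+\beta e^\ell)
\]
solves \eqref{ZS}. Since $\rho(0)$ is close to $1$, there are small $\kappa,\theta$
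such that
\begin{equation}\label{rho}
 \rho=\frac{e^\ell+\alpha}{1+\beta e^\ell}.
\end{equation}
Varying $\kappa$ and $\theta$ with $f$ fixed gives a family of solutions of
$p'=-m\sigma$, $m'=\Re\bar p\sigma$ on the unit sphere. Subscripts $\kappa,\theta$
denote derivatives along this family.

\begin{lem}\label{exp}
We have, pointwise,
\begin{equation}\label{pexp}
 p=\eta+2(\tau F'-F+\eta^2\Re F)+O((f^\sharp)^2),\qquad
 m=\tau-2(\eta\Re F)'+O((f^\sharp)^2).
\end{equation}
Moreover,
\begin{gather}
 |\la w,\eta\ra|+|\la w,i\eta'\ra|\leq C\delta^2,\label{orth2}\\
 \int m_\kappa=2,\qquad\int m_\theta=0,\qquad
 m_\kappa=\eta^2+O(\delta e^{-|x|/2}),\label{mk}\\
 m_\theta=-2(\eta\Im F)'+\Re Q_x(F,F')+O(\delta^3e^{-|x|/2}).\label{mt}
\end{gather}
Here $Q_x$ is a complex quadratic form on $\CC^2$, with no conjugated variables,
whose coefficients are $O(e^{-|x|})$ and do not depend on $f$.
\end{lem}

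\begin{proof}
Write $(p,m)=\Pi(\ell,\alpha,\beta)$ for the point of the sphere given by
\eqref{rho}. The map $\Pi$ is smooth in $(e^\ell,\alpha,\beta)$ on the compact set
$(\CC\cup\{\infty\})\times\{|\alpha|,|\beta|\leq\frac12\}$. So all its derivatives
are bounded, and those involving $\ell$ are $O(e^{-|\Re\ell|})$. Also
$|\ell-x-\kappa-i\theta|\leq C\delta^2|x|$.

We expand $\Pi$ at $(x,0,0)$, using $p=e^{i\arg\rho}\sech\log|\rho|$ and
$m=\tanh\log|\rho|$. By \eqref{ab}, the first variation of $\log\rho$ is
\[
 \kappa+i\theta-(F+F')e^{-x}+(\bar F-\bar F')e^x .
\]
This gives the linear terms in \eqref{pexp}, with an extra
$\kappa\eta'+i\theta\eta$ in $p$. Hence
$w=w_0+\kappa\eta'+i\theta\eta+O(\delta^2+\kappa^2+\theta^2)$ uniformly, where
\[
 \Re w_0=-\eta^{-1}(\eta\Re F)'',\qquad
 \Im w_0=-(\partial_x^2-2\tau\partial_x+1)\Im F .
\]
Integration by parts shows that $\Re w_0$ is orthogonal to $\eta$ and $x\eta$. It
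also shows that $\Im w_0$ is orthogonal to their derivatives, because
$\partial_x^2+2\tau\partial_x+1$ annihilates $\eta$ and $x\eta$. Now \eqref{orth}
gives $|\kappa|+|\theta|\leq C\delta^2$, and \eqref{orth2} follows. Replacing $\ell$ by
$x$ therefore costs $O(\delta^2e^{-|x|/2})$. This proves \eqref{pexp}, and the
expansion of $m_\kappa$ is obtained in the same way.

By \eqref{ZS}, $m=(\log|\phi|^2)'$. Hence $\int m_\kappa$ and $\int m_\theta$ are the
increments, from $-\infty$ to $+\infty$, of the corresponding derivatives of
$\log(|e^\ell+\alpha|^2+|1+\beta e^\ell|^2)$. These increments are $2$ and $0$.

Finally, the second component of $\Pi$ satisfies
\begin{equation}\label{gauge}
 \Pi_2(\ell+i\vartheta,\alpha,\beta)=\Pi_2(\ell,e^{-i\vartheta}\alpha,e^{i\vartheta}\beta).
\end{equation}
So $m_\theta$ vanishes when $\alpha=\beta=0$. In $m_\theta$ we may therefore replace
$(\ell,\alpha,\bar\beta)$ by $(x,-F-F',-F+F')$ at the cost $O(\delta^3e^{-|x|/2})$.
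By \eqref{gauge}, $\partial_\theta$ then acts on the Taylor expansion of $m$ in
$(F,F')$ as the generator of $F\mapsto e^{-i\vartheta}F$. It sends $\Re F$ to $\Im F$
and annihilates the Hermitian quadratic terms. This gives \eqref{mt}.
\end{proof}

If in addition $\|f\|_{H^1}\leq C$, then $\delta^2\leq C\|f\|$. From \eqref{pexp}
and \eqref{pm} we then get
\begin{equation}\label{wf}
 \|w\|_{L^\infty}\leq C\delta,\qquad \|w\|\leq C\|f\|,\qquad
 \|w\|_{H^1}\leq C\|f\|_{H^1}.
\end{equation}

\section{Reparametrized evolution}\label{s3}

Since $V\in C^3$, the standard theory gives a global solution
$u\in C(\RR;H^3)\cap C^1(\RR;H^1)$ of \eqref{nls}. It conserves $\|u\|^2=2$ and
\[
 \mathcal H(u)=\tfrac14\int(|u_x|^2-|u|^4)+\tfrac12\int V|u|^2 .
\]
In particular $\|u\|_{H^1}\leq C$. We apply Lemma \ref{coord} to $u(t)$, starting
from $g(0)=g_*(0)$ and $f(0)=0$. We work on an interval on which
\begin{equation}\label{stand}
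 d(u)<d_0,\qquad \|f\|\leq h^{1/4},
\end{equation}
with $d_0$ small. The identity
$\mu^{-1}\la u_x,g\cdot i\eta\ra=v\la\eta+w,\eta\ra-\mu\la w,i\eta'\ra$ shows that
$|v|\leq C$. Hence $\|f\|_{H^1}\leq C$ and $\delta\leq Ch^{1/8}$. So Lemma \ref{exp}
applies, and $d(u)\leq Ch^{1/4}$ by \eqref{wf}. By \eqref{pair}, we have
$q\in C(H^3)\cap C^1(H^1)$ and
\begin{equation}\label{mu}
 1-\mu=\tfrac12\|q\|^2=\tfrac12\mu\|f\|^2 .
\end{equation}

The chain rule gives, for any function $\phi(t,x)$,
\begin{equation}\label{frame}
 (\partial_t+iH)(g\cdot\phi)=g\cdot(\partial_t-X+i\mu^2\Lambda+iU)\phi .
\end{equation}
Here $U(x)=V(a+x/\mu)-V(a)-V'(a)x/\mu$ and
\begin{gather*}
 X\phi=-X_1\phi'+iX_2x\phi+iX_3\phi+X_4(x\phi)',\\
 X_1=\mu(v-\dot a),\qquad X_2=-\frac{\dot v+V'(a)}\mu,\\
 X_3=-\dot\gamma+\dot av-\frac{v^2}2+\frac{\mu^2}2-V(a),\qquad X_4=-\frac{\dot\mu}\mu .
\end{gather*}
We have $|U'|\leq C\varpi$, where $\varpi(x)=\min(h,h^2\la x\ra)$.

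Define $R$ and $r$ by
\begin{equation}\label{qeq}
 (\partial_t+iH)q=i|q|^2q+R,\qquad R=g\cdot r .
\end{equation}
The next lemma shows that $r$ solves an ordinary differential equation in $x$.

\begin{lem}\label{ode}
We have $X_4=\la f,r\ra$. There is a bounded real function $n$ such that
\begin{equation}\label{rn}
 r'=mr+n\sigma-i(U'-X_2)p,\qquad n'=mn-\Re\bar\sigma r+X_4 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D=\partial_t+iH-\frac i2(|u|^2+|q|^2)$. Then
$\mathcal DP=\frac i2M_x\Sigma-R$ and $\mathcal D\Sigma=\frac i2M_xP+R$. Using
$(|u|^2+|q|^2)_x=\Re\bar\Sigma\Sigma_x-MM_x$, we find
\begin{align*}
 \mathcal DP_x&=\tfrac i2(M_x\Sigma)_x-R_x-iV'P+\tfrac i2(\Re\bar\Sigma\Sigma_x-MM_x)P,\\
 \mathcal D(-ivP)&=-i\dot vP+\tfrac v2M_x\Sigma+ivR,\\
 \mathcal D(M\Sigma)&=M_t\Sigma-\tfrac i2M_{xx}\Sigma-iM_x\Sigma_x+\tfrac i2MM_xP+MR .
\end{align*}
These sum to zero by \eqref{pair}. Since
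$i(P\Re\bar\Sigma\Sigma_x-M_x\Sigma_x)=\Sigma\Im\bar P\Sigma_x$, we obtain
\[
 R_x=(M+iv)R+N\Sigma-i(V'+\dot v)P,
\]
where
\[
 N=M_t+\tfrac v2M_x+\tfrac12\Im\bar P\Sigma_x=M_t+\Im(\bar uu_x-\bar qq_x).
\]
The continuity equations for $u$ and $q$ give $N_x=-2\Re\bar qR$, and
$N(\pm\infty)=\pm\dot\mu$. These equations and \eqref{pair} show that
$MN-\Re\bar PR$ has zero derivative in $x$, so it equals $\mu\dot\mu$.

Now write $N=\mu n(\mu(x-a))$. We get the first equation in \eqref{rn}, together with
\[
 n'=-2\Re\bar fr,\qquad n(\pm\infty)=\mp X_4,\qquad mn-\Re\bar pr=-X_4 .
\]
The remaining claims follow.
\end{proof}

\begin{lem}\label{mod}
We have
\begin{equation}\label{X24}
 X_2=\tfrac12\int U'm_\kappa,\qquad X_4=\tfrac12\int U'm_\theta .
\end{equation}
With $X_2^0=\frac12\int U'\eta^2=O(h^3)$,
\begin{equation}\label{Xest}
 |X_2-X_2^0|+|X_4|\leq Ch^2\delta,\qquad
 |X_1|+\Big|X_3-\int U\eta(x\eta)'\Big|\leq C(h^2\delta+\delta^2).
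\end{equation}
In particular $|X|:=\max|X_j|\leq C(h^2+\delta^2)$.
\end{lem}

\begin{proof}
Let $\bullet$ stand for $\kappa$ or $\theta$. Differentiating \eqref{pm} gives
$p_\bullet'=-mp_\bullet-m_\bullet\sigma$ and
$m_\bullet'=-mm_\bullet+\Re\bar p_\bullet\sigma$. Combined with \eqref{rn}, this yields
\[
 (m_\bullet n-\Re\bar p_\bullet r)'=X_4m_\bullet+(U'-X_2)\Im\bar pp_\bullet .
\]
We have $\Im\bar pp_\bullet=|p|^2\partial_\bullet\arg\rho$ and
$m_\bullet=|p|^2\partial_\bullet\log|\rho|$, and $\rho$ is holomorphic in
$\kappa+i\theta$. Thus $\Im\bar pp_\theta=m_\kappa$ and $\Im\bar pp_\kappa=-m_\theta$.
Integrating and using \eqref{mk} gives \eqref{X24}. The first estimate in
\eqref{Xest} then follows from Lemma \ref{exp}.

For the second estimate, let $L_\pm=\Lambda-(2\pm1)\eta^2$. By \eqref{frame},
\[
 w_t=(X-iU)(\eta+w)+\mu^2(L_-\Im w-iL_+\Re w)+O_{L^\infty}(\delta^2).
\]
Pair this with $x\eta$ and with $i(x\eta)'$. The left side contributes nothing, by
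\eqref{orth}. Since $L_-(x\eta)=-\eta'$ and $L_+(x\eta)'=-\eta$, the terms with
$L_\pm$ are $O(\delta^2)$ by \eqref{orth2}. Hence $X_1$ and
$X_3-\int U\eta(x\eta)'$ are $O(|X|\delta+h^2\delta+\delta^2)$. As $\delta$ is small,
the bound for $|X|$ follows, and then \eqref{Xest}.
\end{proof}

The leading part of $r$ is
\[
 r_0=iJ(U''\eta)=O(h^2e^{-|x|/2}).
\]
It solves $r_0'-\tau r_0=-i(U'-X_2^0)\eta$. Indeed, that equation has a decaying
solution by the choice of $X_2^0$, and differentiating it gives
$(1-\partial_x^2)r_0=iU''\eta$.

\begin{lem}\label{rest}
We have $|r-r_0|\leq C\varpi f^\sharp$. If $\|f\|_{H^1}\leq h$, then with $b=2\tau U'$,
\begin{equation}\label{rfine}
 \|r-r_0+ibJf\|_{H^1}\leq Ch^2\|f\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
Put $r_1=r-r_0-X_4p$ and $n_1=n+X_4m$. By \eqref{rn} and \eqref{pm},
\[
 r_1'=mr_1+n_1\sigma+S_1,\qquad n_1'=mn_1-\Re\bar\sigma r_1+S_2,
\]
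where
\begin{align*}
 S_1&=-i(U'-X_2)(p-\eta)+i(X_2-X_2^0)\eta+(m-\tau)r_0+X_4mp,\\
 S_2&=-\Re\big((\bar\sigma-\eta)r_0\big)+X_4|p|^2 .
\end{align*}
In $S_2$ we used that $r_0$ is imaginary. Lemmas \ref{exp} and \ref{mod} give
$S_1=-iU'(p-\eta)+O(h^2f^\sharp)$ and $S_2=O(h^2f^\sharp)$.

The terms containing $\sigma$ are antisymmetric. So the length $L$ of $(r_1,n_1)$
obeys $|L'-mL|\leq|S_1|+|S_2|$. Now $L$ is bounded and $m=\tau+O(\delta)$.
Integrating from $+\infty$ when $x\geq0$, and from $-\infty$ when $x\leq0$, we get
\[
 L\leq Ce^{-|\cdot|/2}*(|S_1|+|S_2|)\leq C\varpi f^\sharp .
\]
Since $|X_4p|\leq Ch^2f^\sharp$, the first claim follows.

Suppose now that $\|f\|_{H^1}\leq h$, so $\delta\leq h$. Then $(m-\tau)r_1$ and
$n_1\sigma$ are $O(h^2f^\sharp)$. By \eqref{pexp},
$U'(p-\eta)=b(F'-\tau F)+O(h^2f^\sharp)$. Also
\begin{equation}\label{b}
 |b|\leq Ch,\qquad |b'|+|b''|\leq Ch^2 .
\end{equation}
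Thus $r_2=r_1+ibF$ satisfies $r_2'-\tau r_2=O(h^2f^\sharp)$. The same integration
gives $|r_2|+|r_2'|\leq Ch^2f^\sharp$. Together with
$\|X_4p\|_{H^1}\leq Ch^2\delta$, this proves \eqref{rfine}.
\end{proof}

\section{Dispersive estimates}\label{s4}

We use the following result of Fujiwara \cite{Fu}, in the form given in
\cite[Theorem 1(b)]{KT1}. Let $V_0$ be real and smooth, with $|V_0^{(j)}|\leq C_j$ for
all $j\geq2$. Then
\[
 \|e^{-it(-\frac12\partial^2+V_0)}\|_{L^1\to L^\infty}\leq C|t|^{-1/2},\qquad 0<|t|\leq t_0,
\]
where $C$ and $t_0$ depend only on the $C_j$. The next lemma is a rescaled case
of \cite[Theorem 2]{KT1}, and we recall the argument.

\begin{lem}\label{str}
If $I$ is an interval with $|I|\leq1/h$, then
\[
 \|\phi\|_{L^4_IL^\infty_x}\leq
 C\big(\|\phi\|_{L^\infty_IL^2_x}+\|(\partial_t+iH)\phi\|_{L^1_IL^2_x}\big).
\]
\end{lem}

\begin{proof}
The estimate is invariant under $x=h^{-1/2}y$, $t=s/h$. This scaling gives an
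interval of length at most $1$ and the potential $V_1(y)=h^{-1}W(h^{1/2}y)$, for
which $|V_1''|\leq C$. Let $V_0$ be the convolution of $V_1$ with an even
mollifier. Then $|V_1-V_0|\leq C$, and $V_0$ satisfies the hypothesis above
uniformly in $h$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev
inequality give the $L^2\to L^4L^\infty$ bound for the propagator of $V_0$ on
intervals of length $t_0$. Duhamel's formula, with $(V_1-V_0)\phi$ included in the
source, completes the proof.
\end{proof}

\section{Proof of the main estimate}\label{s5}

Throughout this section $3\leq k\leq15/4$.

\subsection{An approximate solution}
The source $r_0$ is slowly varying up to $O(h^k)$, so its main effect is a
localized deformation of the soliton. Define
\begin{equation}\label{ft}
 \tilde f=2\mu^{-4}\Ve''(a)J^2\eta
 +\Ve'''(a)\big(2\mu^{-5}J^2(x\eta)+4i\mu^{-6}vJ^3\eta\big),
\end{equation}
and
\[
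 f_1=f-\tilde f,\qquad q_1=g\cdot f_1,\qquad \delta_1=\|f_1\|_{L^\infty}.
\]
The function $\tilde f$ and its derivatives are $O(h^2e^{-|x|/2})$. By \eqref{qeq}
and \eqref{frame},
\begin{equation}\label{q1}
\begin{gathered}
 (\partial_t+iH)q_1=g\cdot(\psi+r-r_0+i\mu^2|f|^2f),\\
 \psi=r_0-(\partial_t-X+i\mu^2\Lambda+iU)\tilde f .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{psi}
 \|\psi\|_{W^{2,1}}\leq C(h^k+h^2\delta^2).
\end{equation}
Indeed, the H\"older condition on $W'''$ gives $\Ve^{(4)}=O(h^k)$ and
\[
 U''(x)=\mu^{-2}\Ve''(a)+\mu^{-3}\Ve'''(a)x+O(h^k\la x\ra^2).
\]
Since $\Lambda J=\frac12$, the operator $i\mu^2\Lambda$ maps the first two terms of
\eqref{ft} to $r_0+O_{W^{2,1}}(h^k)$. It maps the third term to
$-2\mu^{-4}v\Ve'''(a)J^2\eta$. This cancels $\partial_t\tilde f$ up to
$O(h^k+h^2|X|)$. Finally $X\tilde f=O(h^2|X|)$ and $U\tilde f=O(h^4)$ in $W^{2,1}$.
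This proves \eqref{psi}.

\subsection{An almost conserved mass}

\begin{lem}\label{mass}
There is a $C^1$ function $\mathcal N(t)$ with
$|\mathcal N-\frac12\|q_1\|^2|\leq Ch^2\delta\min(\delta,\|f\|)$ and
$|\mathcal N-\frac12\|q_1\|^2|\leq Ch^2\|f\|^2$, such that
\[
 |\dot{\mathcal N}|\leq C(h^6+h^k\delta_1+h^2\delta_1^3).
\]
\end{lem}

\begin{proof}
Pair \eqref{q1} with $q_1$. We use \eqref{psi}, Lemma \ref{rest}, and the
identities $\la f,r\ra=X_4$ and $\la f,i|f|^2f\ra=0$. The result is
\[
 \frac12\frac d{dt}\|q_1\|^2=\mu\big(X_4-\la f,r_0\ra\big)
 +O\big((h^k+h^2\delta^2)\delta_1+h^4\delta+h^2\delta^3\big).
\]
Insert \eqref{mt} into \eqref{X24}. The linear term is
$\int U''\eta\Im F=\la f,r_0\ra$. Since $U'=\mu^{-2}V''(a)x+O(h^3x^2)$, we get
\[
 X_4-\la f,r_0\ra=\mu^{-2}V''(a)\Re\iint K(y,z)f(y)f(z)\,dy\,dz+O(h^3\delta^2+h^2\delta^3).
\]
Here $K$ is the kernel of the form $\frac12\int xQ_x(F,F')\,dx$. It is a fixed
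function, and
\[
 |K(y,z)|\leq C\int|x|e^{-|x|-|x-y|-|x-z|}dx\leq Ce^{-(|y|+|z|)/4}.
\]

Let $\tilde K=(1-\frac12\Delta_{y,z})^{-1}K$. The convolution kernel of this
resolvent and its gradient are integrable against $e^{(|y|+|z|)/4}$. So $\tilde K$
and $\nabla\tilde K$ obey the same bound as $K$. Put $B=\iint\tilde Kf(y)f(z)$. We have
\begin{equation}\label{feq}
 f_t=-i\mu^2\Lambda f+Xf-iUf+i\mu^2|f|^2f+r,
\end{equation}
with $|r|\leq Ch^2\la x\ra$. Moreover $\Lambda_y+\Lambda_z=1-\frac12\Delta$. Moving the
derivatives in $X$ onto $\tilde K$, we find
\[
 \dot B=-i\mu^2\iint Kf(y)f(z)+O(h^2\delta+\delta^4).
\]
Set $\mathcal N=\frac12\|q_1\|^2+\mu^{-3}V''(a)\Im B$. The bounds for the correction
hold because $|B|\leq C\min(\delta,\|f\|)^2$. In $\dot{\mathcal N}$ the terms with $K$
cancel, and $\frac d{dt}(\mu^{-3}V''(a))=O(h^3)$. Finally,
$h^3\delta^2\leq h^4\delta+h^2\delta^3$ and $\delta\leq\delta_1+Ch^2$, which gives the
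stated bound.
\end{proof}

Put
\[
 Y(t)=h^2+\sup_{[0,t]}\|q_1\|,\qquad t_*=t+1/h .
\]
Then $\|f\|\leq CY$.

\begin{lem}\label{decay}
There is $c_1>0$ such that, if $Y(t)\leq c_1h^{1/4}$, then
\[
 \int_0^t\delta_1^j\leq Ch^{j/4}t_*Y(t)^j,\qquad j=1,3 .
\]
\end{lem}

\begin{proof}
We have $\|\varpi f^\sharp\|\leq C(h\|f\|+h^2\delta)$. So the right side of \eqref{q1}
has $L^2$ norm at most $C(hY+h^2\delta_1+Y\delta_1^2)$. Let $I\subset[0,t]$ with
$|I|\leq1/h$, and put $A=\|\delta_1\|_{L^4(I)}$. Lemma \ref{str} and H\"older's
inequality give
\[
 A\leq C(Y+h^{5/4}A+h^{-1/2}YA^2).
\]
Since $h^{-1/2}Y^2\leq c_1^2$ is small, continuity in the length of $I$ gives
$A\leq CY$. Hence $\int_I\delta_1^j\leq Ch^{j/4-1}Y^j$. Now sum over at most $1+ht$
such intervals.
\end{proof}

\begin{proof}[Proof of \eqref{L2}]
Decrease $c_1$ so that $Y\leq c_1h^{1/4}$ implies $\|f\|\leq\frac12h^{1/4}$. As long
as $Y\leq c_1h^{1/4}$, conditions \eqref{stand} persist, and Lemmas \ref{mass} and
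\ref{decay} give
\begin{equation}\label{Ybound}
 \big|\|q_1(t)\|^2-\|q_1(0)\|^2\big|
 \leq C\big(h^2Y^2+h^6t_*+h^{k+1/4}t_*Y+h^{11/4}t_*Y^3\big).
\end{equation}
Here $\|q_1(0)\|\leq Ch^2$. For $t\leq ch^{-3}$ with $c$ small, the first and last
terms on the right are a small multiple of $Y^2$. Also
$h^6t_*\leq h^4+(h^4t_*)^2$. Since $k+\frac14\leq4$, we conclude that
$Y(t)\leq C\varepsilon(t)$.

Now $\varepsilon(t)\leq h^2+ch^{1/4}$. For small $c$ this gives
$Y\leq\frac12c_1h^{1/4}$, so by continuity the estimate holds on $[0,ch^{-3}]$.
Then \eqref{L2} follows from \eqref{wf}.
\end{proof}

\subsection{The energy}

\begin{proof}[Proof of \eqref{H1}]
Let $t\leq Th^{-2}$, and suppose that $\|f\|_{H^1}\leq h$ on $[0,t]$. By
\eqref{rfine},
\[
 r-r_0+i\mu^2|f|^2f=-ibF_1+O_{H^1}(h^2\|f_1\|_{H^1}+h^4),\qquad F_1=Jf_1 .
\]
With $D=-i\partial_x$ and $\tilde V=V(a+x/\mu)$, conjugation by $g$ turns $H$ into
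$\tilde H=\frac12(v+\mu D)^2+\tilde V$. Although $b$ is only $O(h)$, we claim that
\begin{equation}\label{comm}
 |\la\tilde Hf_1,ibF_1\ra|\leq Ch^2\|f_1\|^2 .
\end{equation}

To see this, write $f_1=(1+D^2)F_1$. The potential term equals
$\la F_1',i(\tilde Vb)'F_1\ra$, and $(\tilde Vb)'=O(h^2)$. The rest is a combination,
with bounded real coefficients, of the terms $\la D^jF_1,ibF_1\ra$, $0\leq j\leq4$.
For $j\leq2$, one integration by parts gives
$|\la D^j\phi,ib\phi\ra|\leq\|b'\|_{L^\infty}\|\phi\|_{H^1}^2$. For $j=3,4$,
\[
 \la D^jF_1,ibF_1\ra=\la D^{j-2}(DF_1),ibDF_1\ra+\la D^{j-2}F_1,D(b'F_1)\ra .
\]
Both terms are $O(h^2\|F_1\|_{H^2}^2)$, by the previous case and \eqref{b}. This
proves \eqref{comm}.

Now pair \eqref{q1} with $Hq_1$. By \eqref{psi} we have
$|\la\tilde Hf_1,\psi\ra|\leq Ch^k\delta_1$. Therefore
\[
 \Big|\frac d{dt}\la Hq_1,q_1\ra\Big|\leq C(h^2\|q_1\|_{H^1}^2+h^6+h^k\delta_1).
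\]
Since $V$ is bounded, Gronwall's inequality and Lemma \ref{decay} give
\begin{equation}\label{Hbound}
 \|q_1(t)\|_{H^1}^2\leq
 C\Big(\|q_1(0)\|_{H^1}^2+\sup_{[0,t]}\|q_1\|^2+h^6t_*+h^{k+1/4}t_*Y\Big).
\end{equation}
Thus $\|f\|_{H^1}\leq C\varepsilon(t)\leq Ch^{5/4}$. This closes the bootstrap, and
\eqref{H1} follows from \eqref{wf}.
\end{proof}

For later use, take $k=15/4$ and $t\leq Th^{-2}$. Then $Y\leq Ch^2$, and
\eqref{Ybound} and \eqref{Hbound} become
\begin{equation}\label{fine}
 \big|\|q_1(t)\|^2-\|q_1(0)\|^2\big|\leq Ch^6t_*,\qquad
 \|q_1(t)\|_{H^1}^2\leq C(\|q_1(0)\|_{H^1}^2+h^6t_*).
\end{equation}

\section{ODE analysis}\label{s6}

In this section we work on a subinterval $[0,t_1]$ of $[0,Th^{-2}]$ on which
$\|f\|_{H^1}\leq Ch^2$. Then $1-\mu=O(h^4)$. It is convenient to replace $v$ by
$\hat v=\frac12\Im\int\bar uu_x$.

\begin{lem}\label{part}
Let $c_0=\la\eta,J^3\eta\ra>0$. Then
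\begin{gather}
 \hat v=v+O(h^4),\qquad \dot a=\hat v+O(h^4),\qquad
 \frac{d\hat v}{dt}=-\Ve'(a)+O(h^5),\label{newton}\\
 \tfrac12\hat v^2+\Ve(a)=\tfrac12v_0^2+\Ve(a_0)+c_0V''(a)^2
 +O(h^2\|q_1\|_{H^1}+h^5).\label{energy}
\end{gather}
\end{lem}

\begin{proof}
Let $\tilde u=\eta+w=(\sigma+p)/2$, and recall that $f=(\sigma-p)/2$. By \eqref{pm},
\begin{gather*}
 \Im\int(\bar{\tilde u}\tilde u'-\bar ff')=\Im\int\bar\sigma p'=0,\\
 |\tilde u'|^2-|\tilde u|^4-|f'|^2+|f|^4=-\tfrac12(m|\sigma|^2)'-\tfrac12(1-m^2)m' .
\end{gather*}
The first identity gives $\hat v-v=\frac12\mu^2\Im\int\bar ff'=O(h^4)$. The estimate
for $\dot a$ then follows from \eqref{Xest}. Next,
\[
 \frac{d\hat v}{dt}=-\frac12\int V'|u|^2=-V'(a)-\frac{\mu^2}2\int U'(m'+|f|^2).
\]
Here $\int U'|f|^2=O(h^5)$. By \eqref{pexp},
$\int U'(m-\tau)'=-2\int U'''\eta\Re F+O(h^6)=O(h^5)$. The remaining part,
$\tau'=\eta^2$, combines with $-V'(a)$ to give $-\Ve'(a)+O(h^6)$. This proves
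\eqref{newton}.

The second identity above integrates to $-\frac23$. With \eqref{mu}, we get
\begin{align*}
 \tfrac14\int(|u_x|^2-|u|^4)
 &=\tfrac12v^2+v(\hat v-v)+\mu^3\Big(-\tfrac16+\tfrac14\int(|f'|^2-|f|^4)\Big)\\
 &=\tfrac12\hat v^2-\tfrac16+\tfrac14(\|f\|^2+\|f'\|^2)+O(h^8).
\end{align*}
Since $|\tilde V-V(a)|\leq C\min(1,h|x|)$, \eqref{pexp} also gives
\begin{align*}
 \tfrac12\int V|u|^2&=V(a)+\tfrac\mu2\int(\tilde V-V(a))(m'+|f|^2)\\
 &=\Ve(a)-V''(a)\la\eta,Jf\ra+O(h^5+\|f_1\|^2).
\end{align*}
Now substitute $f=2V''(a)J^2\eta+O_{H^1}(h^3+\|q_1\|_{H^1})$. The two terms
containing $f$ become $c_0V''(a)^2$ and $-2c_0V''(a)^2$. Conservation of
$\mathcal H(u)=\frac12v_0^2+\Ve(a_0)-\frac16$ gives \eqref{energy}.
\end{proof}

We pass to the slow variables
\[
 s=ht,\qquad y=ha,\qquad y_*=ha_*,\qquad W_h(y)=\Ve(y/h).
\]
Note that $\|W_h^{(j)}\|_{L^\infty}\leq\|W^{(j)}\|_{L^\infty}$ for $j\leq3$. Let
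$\zeta=(\zeta_1,\zeta_2)=(y-y_*,\hat v-v_*)$.

\begin{lem}\label{compare}
We have $|\zeta(s)|\leq Ch^4e^{\lambda s}$. If \eqref{reg} holds, then
$|\zeta(s)|\leq Ch^4(1+s)$.
\end{lem}

\begin{proof}
By \eqref{newton}, $\zeta(0)=0$ and
\begin{equation}\label{zeta}
 \frac{d\zeta_1}{ds}=\zeta_2+O(h^4),\qquad
 \frac{d\zeta_2}{ds}=W_h'(y_*)-W_h'(y)+O(h^4).
\end{equation}
Gronwall's inequality for $\lambda|\zeta_1|+|\zeta_2|$ gives the first bound.

For the second, let $\Xi=(v_*,-W_h'(y_*))$ and $\Xi^\perp=(W_h'(y_*),v_*)$. By
\eqref{reg}, $|\Xi|$ is bounded above and below. Write
$\zeta=l_1\Xi+l_2\Xi^\perp$. The vector $\Xi^\perp$ is the gradient of the classical
energy, so \eqref{energy} gives $l_2=O(h^4+|\zeta|^2)$.

The vector $\Xi$ solves the variational equation along the orbit, and $\zeta$
solves it up to $O(h^4+|\zeta|^2)$. The terms proportional to $l_1$ therefore
cancel. Taking the component along $\Xi$ gives $dl_1/ds=O(h^4+|\zeta|^2)$. Hence
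\[
 |\zeta(s)|\leq C(1+s)\Big(h^4+\sup_{[0,s]}|\zeta|^2\Big).
\]
Since $h^4(1+s)^2\leq Ch^2$, a continuity argument finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s7}

In case (i) we take $k=3$, and in case (ii) we may assume $k\leq15/4$. On either
interval $\varepsilon(t)\leq Ch^2$, so $\|f\|_{H^1}\leq Ch^2$ by \S\ref{s5}. Lemma
\ref{compare} gives $|\zeta|\leq Ch^3$. Thus
\[
 |a-a_*|\leq Ch^2,\qquad |v-v_*|\leq Ch^3 .
\]
It remains to control the phase. We have
\[
 g_*^{-1}g=(a-a_*,\,v-v_*,\,\Theta,\,\mu),\qquad \Theta=\gamma-\gamma_*-v_*(a-a_*).
\]
By \eqref{Xest}, $V(a)+X_3=\Gamma(a)+O(h^2\delta+h^5)$. The definition of $X_3$ and
\eqref{eff} then give
\begin{align*}
 \dot\Theta={}&\tfrac12(\mu^2-1)+(v-v_*)\big(\dot a-\tfrac12(v+v_*)\big)\\
 &-\big[\Gamma(a)-\Gamma(a_*)-\Ve'(a_*)(a-a_*)\big]+O(h^2\delta+h^5).
\end{align*}
The kernels defining $\Gamma$ and $\Ve$ are even and have integral $1$. So
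$\Gamma'-\Ve'=O(h^3)$, and the square bracket is $O(h^5)$. With \eqref{mu},
\begin{equation}\label{Theta}
 \dot\Theta=-\tfrac12\|q\|^2+O(h^2\delta+h^5).
\end{equation}
Hence $|\Theta|\leq Ch^4t\leq Ch^2$. So $g_*^{-1}g$ is within $Ch^2$ of the
identity. Since $\|w\|_{H^1}\leq Ch^2$, we obtain \eqref{main}. \qed

\medskip
The same expansion gives a lower bound. Pair
$g_*^{-1}\cdot u-\eta=(g_*^{-1}g)\cdot(\eta+w)-\eta$ with $x\eta$ and with
$i(x\eta)'$, and use \eqref{orth}. The results are $a-a_*+O(h^4)$ and
$\Theta+O(h^4)$. Therefore, on the intervals of Theorem \ref{t1},
\begin{equation}\label{lower}
 \|u-g_*\cdot\eta\|\geq c(|a-a_*|+|\Theta|)-O(h^4),
\end{equation}
with an absolute constant $c>0$.

\section{Proof of Theorem \ref{t3}}\label{s8}

\subsection{Resonant radiation: part (a)}
Let $\Phi$ be the positive normalized ground state of
$-\frac12\partial_y^2+\frac12y^2+2h^{1/2}|y|$, with eigenvalue $E_h$. By regular
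perturbation theory, $E_h$ is continuous in $h$. As $h\to0$, we have $E_h\to\frac12$
and $\Phi\to\pi^{-1/4}e^{-y^2/2}$ in $H^2$. By the maximum principle and the
equation, $|\Phi|+|\Phi'|+|\Phi''|\leq Ce^{-|y|}$ uniformly in $h$. The function
$\varphi(x)=h^{1/4}\Phi(h^{1/2}x)$ satisfies $\|\varphi\|=1$ and
\begin{equation}\label{mode}
 (\Lambda+\tfrac12h^2x^2+2h^2|x|)\varphi=\omega\varphi,\qquad \omega=\tfrac12+hE_h .
\end{equation}

We may assume that $\omega=2jh$ for an integer $j$. Indeed, by continuity this
holds for some $h'\in[h/2,h]$. If $W$ is the potential constructed for $h'$, then
$W(h'y/h)$ gives the same $V$ for $h$.

Fix $W_0\in C_c^\infty$ equal to $y^2/2$ for $|y|\leq3$. Fix also
$0\leq\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. Set
\[
 W(y)=W_0(y)+h^k\chi(y)\cos(2j\arcsin y).
\]
Then $\|W\|_{C^k}\leq C$.

Let $t\leq h^{-2}$. By \S\ref{s5}, $\|f\|_{H^1}\leq C\varepsilon(t)\leq Ch^{5/4}$.
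Hence $|X|\leq Ch^2$, $|X_2|\leq Ch^3$ and $1-\mu\leq Ch^{5/2}$. While $|ha|\leq2$,
we therefore have $\dot a=v+O(h^2)$ and $\dot v=-h^2a+O(h^3)$. It follows that
\begin{equation}\label{orbit}
 v+iha=e^{iht}+O(h^3t),\qquad t\leq h^{-2}.
\end{equation}
The same argument applies to $(a_*,v_*)$, which proves \eqref{reg}.

We study the amplitude $Z=\int f\varphi\,dx$. For $|x|\leq1/h$ we have
$U'=h^2x+O(h^3)$, and $\varphi$ is exponentially small outside this range. Also
$\|(J-1)(b\varphi)\|\leq\|(b\varphi)'\|\leq Ch^2$. So \eqref{mode} gives
\[
 \|(\mu^2\Lambda+U-\omega)\varphi+J(b\varphi)\|\leq Ch^2 .
\]
The transpose of $X$, applied to $\varphi$, is also $O(h^2)$ in $L^2$. By
\eqref{feq} and \eqref{rfine},
\[
 \dot Z+i\omega Z=i\int U''\eta\,J\varphi+O(h^2\varepsilon(t)).
\]

In the integral we may replace $U''(x)$ by $V''(a+x)$, with an error
$O(h^2\varepsilon^2)$. Let $\xi(y)=\omega(1-y^2)^{-1/2}$. For $|x|\leq1/h$,
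\[
 V''(a+x)=h^2-h^k(\chi\xi^2)(ha)\cos\big(2j\arcsin(ha)+\xi(ha)x\big)
 +O(h^{k+1}\la x\ra^2),
\]
where the middle term is zero if $\chi(ha)=0$. Moreover,
\[
 J\varphi=h^{1/4}\big(\Phi(0)+O(h^{1/2}\la x\ra)\big),\qquad
 \int\eta\cos\xi x\,dx=\pi\sech(\pi\xi/2).
\]
Put $\Psi=\pi\Phi(0)\chi\xi^2\sech(\pi\xi/2)\geq0$. By \eqref{orbit}, replacing $ha$
by $\sin ht$ in $\Psi(ha)\cos(2j\arcsin ha)$ costs $O(h^2t)$. The choice
$\omega=2jh$ gives $\cos(2j\arcsin\sin ht)=\cos\omega t$. We arrive at
\[
 \dot Z+i\omega Z=ic_hh^{9/4}
 -ih^{k+1/4}\big(\Psi(\sin ht)\cos\omega t+O(h^{1/2}+h^{15/4-k}+h^2t)\big),
\]
where $c_h=h^{-1/4}\int\eta J\varphi$ is bounded and independent of $t$.

Multiply by $e^{i\omega t}$ and integrate, using $Z(0)=0$. The constant term
contributes $O(h^{9/4})$. For $t\geq1/h$ we have
$\int_0^t\Psi(\sin ht')\cos^2\omega t'\,dt'\geq ct$. Since $k<15/4$, we obtain
\[
 \|f(t)\|\geq|Z(t)|\geq ch^{k+1/4}t-Ch^{9/4},\qquad 1/h\leq t\leq ch^{-2}.
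\]
For $t\geq h^{7/4-k}$ the first term is at least $ch^2$, so it dominates. Finally,
\eqref{orth} gives $\|f\|\leq Cd(u)\leq C\dist_{L^2}(u,\mathcal M)$. For the last
inequality, note that solitons close to $u$ have $\mu$ close to $1$. This proves
(a).

\subsection{Drift of the phase: part (b)}
Take $W\in C_c^\infty(-1,1)$ with $W''(0)\neq0$, and let $a_0=0$,
$v_0=1+2\|W\|_{L^\infty}^{1/2}$. Then $v_*\geq1$ for all $t$. So Theorem
\ref{t1}(ii) and \eqref{fine} apply on $[0,Th^{-2}]$. By \eqref{ft},
\[
 \|q_1(0)\|^2=c_2h^4+O(h^5),\qquad c_2=4W''(0)^2\|J^2\eta\|^2>0 .
\]
By \eqref{fine}, the same formula holds at $t_0=3/h$.

For $t\geq t_0$ we have $U=0$ on $|x|\leq1/h$. So $\tilde f$ and, by \eqref{X24},
$\dot\mu$ are $O(e^{-c/h})$. By \eqref{mu}, $\|q(t)\|^2=c_2h^4+O(h^5)$ on
$[t_0,Th^{-2}]$. On this interval Lemma \ref{decay} gives
$\int h^2\delta=O(h^{9/4})$. The interval $[0,t_0]$ contributes $O(h^3)$ to $\Theta$.
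Integrating \eqref{Theta}, we find
\[
 \Theta(Th^{-2})=-\tfrac12c_2Th^2+O(h^{9/4}),
\]
and (b) follows from \eqref{lower}.

\subsection{The Ehrenfest time: part (c)}
Take an even $W\in C_c^\infty$, nondecreasing on $y\leq0$, with $|W''|\leq1$ and
$W(y)=W(0)-y^2/2$ for $|y|\leq1$. Fix $y_0=ha_0$ to the left of the support. Choose
$v_0>0$ so that $\frac12v_0^2+W_h(y_0)=W_h(0)$. The effective orbit then reaches
$y_*=-\frac12$ at a slow time $s_0=O(1)$.

On $|y|\leq\frac34$ we have $W_h=W_h(0)-y^2/2+O(e^{-c/h})$ in $C^1$. Let
$s_1=\log(1/h)+T$. Up to errors $O(e^{-c/h})$,
\[
 v_*=-y_*=\tfrac12e^{s_0-s},\qquad s_0\leq s\leq s_1 .
\]
Theorem \ref{t1}(i) applies with $\lambda=1$, and $\zeta=O(h^3)$ for $s\leq s_1$.

Since $q_1(0)$ is exponentially small, \eqref{fine} gives $\|q_1\|_{H^1}=o(h^2)$. At
$s=s_1$ we have $V''(a)=-h^2$, and \eqref{energy} becomes
\[
 (\hat v-y)(\hat v+y)=2c_0h^4(1+o(1)).
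\]
The first factor is $e^{s_0-T}h(1+o(1))$. Hence
$\zeta_1+\zeta_2=2c_0e^{T-s_0}h^3(1+o(1))$.

On the other hand, $\zeta(s_0)=O(h^4)$. For $s\geq s_0$, \eqref{zeta} gives
$\frac d{ds}(\zeta_2-\zeta_1)=-(\zeta_2-\zeta_1)+O(h^4)$. So $\zeta_2-\zeta_1=O(h^4)$, and
\[
 a-a_*=\zeta_1/h=c_0e^{T-s_0}h^2(1+o(1))\quad\text{at } s=s_1 .
\]
Now (c) follows from \eqref{lower}. \qed

\medskip
We end with two remarks. The potential in (a) depends on $h$, but it stays
bounded in $C^k$, which is all that enters the constants of Theorems \ref{t1} and
\ref{t2}. Given a sequence $h_j\to0$, one can add disjoint translates of the
corresponding potentials and start in the $j$th well. This yields a single
$W\in C^k$ for which the lower bound holds along the sequence.

Theorems \ref{t1} and \ref{t3} settle the duration of \eqref{main} for every
$k\geq3$. Some questions about the distance to $\mathcal M$ remain. We have not
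shown that the time $h^{-3}$ in \eqref{L2} is optimal, nor that \eqref{H1} holds
that long. We also do not know the exact growth rate of this distance when
$k\geq15/4$.

\end{document}
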